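\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title[Optimal summability for Grushin operators]{Optimal spectral multipliers and Bochner--Riesz summability on every $L^p$ for Grushin operators with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for every $p$ and in all dimensions, the optimal exponents in the spectral multiplier and Bochner--Riesz theorems for the class of operators $-\Delta_x-V(x)\Delta_y$ on $\R^{d_1}\times\R^{d_2}$, where $V$ is a symbol comparable to $|x|^a$, $a\ge2$. The critical index has three regimes. It is the Euclidean one for $p\le 2(d_1+1)/(d_1+3)$, and it is strictly larger for all other $p<2$.
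\end{abstract}

\maketitle

\section{Introduction}

Let $d_1,d_2\ge1$, $d=d_1+d_2$ and $a\ge2$. This paper concerns the operators
\begin{equation}\label{L}
L=-\Delta_x-V(x)\Delta_y,\qquad (x,y)\in\R^{d_1}\times\R^{d_2}.
\end{equation}
Here $V$ belongs to the class $\mathcal V_a$ of functions which are smooth away from the origin and satisfy
\[
V(x)\ge c|x|^a,\qquad |\partial^\gamma V(x)|\le C_\gamma|x|^{a-|\gamma|}\quad\text{for all }\gamma .
\]
The standard Grushin operator corresponds to $V=|x|^2$. The quadratic form of $L$ defines a non-negative self-adjoint operator, so $F(L)$ is bounded on $L^2$ for bounded Borel $F$. We ask how much smoothness of $F$ makes $F(L)$ bounded on $L^p$, and for which $\delta$ the Bochner--Riesz means $(1-tL)_+^\delta$ are uniformly bounded there. We always write
\[
\theta=|1/p-1/2|.
\]
For the Laplacian on $\R^d$ the critical Bochner--Riesz index is $\max\{d\theta-\frac12,0\}$.

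For $V=|x|^2$ and $p=1$, the Euclidean index was obtained by Martini and Sikora \cite{MS} when $d_1\ge d_2$, and by Martini and M\"uller \cite{MM} in general. Other coefficients are treated in \cite{CS,DM}, also for $p=1$. Chen and Ouhabaz \cite{CO} began the study of exponents depending on $p$. For $V=|x|^2$ and
\begin{equation}\label{old}
1\le p\le\min\Big\{\frac{2d_1}{d_1+2},\frac{2(d_2+1)}{d_2+3}\Big\}
\end{equation}
they proved the Euclidean theorems with $\max\{d,2d_2\}$ in place of $d$, and they conjectured that $d$ suffices. Niedorf \cite{N} proved this conjecture, and Singh \cite{Si} recently obtained the corresponding maximal and square function estimates. The range \eqref{old} contains no $p>1$ if $d_1\le2$ or $d_2=1$. For related progress on the Heisenberg group see \cite{MNSS}.

Our aim is to treat all values of $p$. Set
\begin{equation}\label{index}
\delta_a(p)=\max\Big\{d\theta-\frac12,\quad d\theta-\frac12+\frac{a\,(1-(d_1+1)\theta)}{2(a+1)},\quad \frac{d_1\theta}2\Big\}.
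\end{equation}
The three entries give the maximum on $[\theta_1,\frac12]$, $[\theta_2,\theta_1]$ and $[0,\theta_2]$ respectively, where
\[
\theta_1=\frac1{d_1+1},\qquad \theta_2=\frac1{d_1+2(a+1)d_2-a}.
\]
Let $W_2^s$ be the $L^2$ Sobolev space on $\R$, and fix a non-zero $\chi_0\in C_c^\infty(0,\infty)$.

\begin{theorem}\label{thmM}
Let $V\in\mathcal V_a$, $1<p<\infty$ and $s>\delta_a(p)+\frac12$. Then for every bounded Borel function $F$,
\[
\|F(L)\|_{p\to p}\le C\sup_{t>0}\|\chi_0\,F(t\cdot)\|_{W_2^s}.
\]
\end{theorem}

\begin{theorem}\label{thmBR}
Let $V\in\mathcal V_a$, $1\le p\le\infty$ and $\delta>\delta_a(p)$. Then
\begin{equation}\label{BR}
\sup_{t>0}\|(1-tL)_+^\delta\|_{p\to p}<\infty .
\end{equation}
\end{theorem}

Neither threshold can be lowered, for any $p\neq2$ and in any dimension.

\begin{theorem}\label{thmO}
{\rm(i)} For all $d_1,d_2$ and $a$ there is a $V\in\mathcal V_a$, equal to $|x|^a$ outside a compact subset of $\R^{d_1}\setminus\{0\}$, such that \eqref{BR} fails whenever $1\le p\le\infty$ and $0\le\delta<\delta_a(p)$.

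{\rm(ii)} If $d_1=1$, then for every $V\in\mathcal V_a$, \eqref{BR} fails whenever $0\le\delta<d_2\theta-\frac{1-2\theta}{2(a+1)}$. This bound equals $\delta_a(p)$ for $\theta\ge\theta_2$.
\end{theorem}

The optimality of Theorem \ref{thmM} follows, because $(1-\lambda)_+^\delta$ lies locally in $W_2^s$ for $s<\delta+\frac12$.

These theorems have two consequences for the standard operator $V=|x|^2$.
\begin{itemize}
\item The Euclidean exponents conjectured in \cite{CO} hold for $p\le2(d_1+1)/(d_1+3)$, with no restriction involving $d_2$.
\item If $d_1=1$, the critical index is exactly $(d_2+\frac13)\theta-\frac16$ for $\theta\ge 1/(6d_2-1)$. It exceeds $d\theta-\frac12$ unless $p\in\{1,\infty\}$. Thus the Bochner--Riesz conjecture with the topological dimension is false for this operator.
\end{itemize}
A failure of the Euclidean index was found earlier for Hermite expansions by Lee and Ryu \cite{LR}, and for oscillatory integrals on manifolds by Minicozzi and Sogge \cite{MiS}.

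We follow the scheme of \cite{CO}: weighted restriction type estimates, then compactly supported multipliers, then general ones. An estimate between $L^2$ and $L^p$ gives the first regime of \eqref{index}. For the other two we interpolate between three estimates, of which two are in mixed norms.

The first comes from the weighted inequality
\[
\int\|G(-\Delta_x+\tau V)V^{1/2}w\|_2^2\,d\tau\le\|G\|_2^2\|w\|_2^2 ,
\]
which is the spectral averaging lemma from the theory of random operators \cite{KS,CH}. It requires no information on eigenfunctions, and it transfers Euclidean local smoothing in $y$ to a bound for $G(L)$ on $L^q_yL^2_x$. The second is a bound from $L^2$ to $L^2_yL^q_x$. It comes from refined decoupling and the fact that geodesics project onto straight lines in $\R^{d_2}$. The third bounds the $L^2$ mass near $x=0$.

For $d_2\ge3$ and $\theta<\theta_1$ the proof relies on the recent solution of the Euclidean local smoothing conjecture \cite{OAI}. The other cases, and Theorem \ref{thmO}, do not.

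\medskip
\noindent{\bf Open problems.} The index \eqref{index} is optimal for the class $\mathcal V_a$, but a particular $V$ may do better. For $V=|x|^2$ we do not determine the critical index when $d_1\ge2$ and $0<\theta<\theta_1$, or when $d_1=1$ and $0<\theta<\theta_2$. We also do not treat the endpoint $\delta=\delta_a(p)$.

\medskip
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ if also $B\lesssim A$. Constants depend on $V$ only through the constants in its defining inequalities. In $L^p_yL^q_x$ the norm in $x$ is taken first. We put $B_r=\{x:|x|\le r\}$ and $p_k=2(k+1)/(k-1)$, with $p_1=\infty$.

\section{Heat kernel estimates and elliptic estimates}

Let $R\ge2$ and $\omega(x)=\min\{|x|,R\}$. We call $V$ \emph{$R$-normalized} if
\[
V\ge c(\omega/R)^a,\qquad|\partial^\gamma V|\le C_\gamma R^{-a}\omega^{a-|\gamma|}\quad\text{for all }\gamma .
\]

Suppose that $V\sim|x|^a$ or $V\sim\min\{|x|,1\}^a$. By Robinson and Sikora \cite{RS}, Lebesgue measure is doubling for the control distance of $L$, and the heat kernel has Gaussian upper bounds. By dilation this also holds for $R$-normalized $V$, uniformly in $R$. A standard consequence (see \cite{DOS}) is that for some $N$, all even Schwartz functions $F$ and $1\le p\le\infty$,
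\begin{equation}\label{crude}
\|F(\sqrt L)\|_{p\to p}\lesssim\max_{j\le N}\sup_\lambda(1+|\lambda|)^N|F^{(j)}(\lambda)|.
\end{equation}

The next theorem is due to Guth, Wang and Zhang \cite{GWZ} for $m=2$ and to OpenAI \cite{OAI} for $m\ge3$. See also the exposition \cite{W}.

\begin{theorem}\label{LS}
Let $m\ge2$ and $q=2m/(m-1)$. For every $\eps>0$,
\[
\|e^{it\sqrt{-\Delta}}f\|_{L^q(\R^m\times[1,2])}\le C_\eps\|f\|_{W^{\eps,q}(\R^m)}.
\]
\end{theorem}

Let $\psi\in C_c^\infty(0,\infty)$, and let $D$ be a positive multiple of $\sqrt{-\Delta}$ on $\R^m$. Theorem \ref{LS} extends to functions with values in a Hilbert space $\mathcal H$ by the Marcinkiewicz--Zygmund theorem. Rescaling, summing over dyadic time intervals and using H\"older's inequality in $t$, we get for $T\ge1$
\begin{equation}\label{sq}
\Big\|\Big(\int_{-T}^T\|e^{itD}\psi(D)f\|_{\mathcal H}^2\,dt\Big)^{1/2}\Big\|_{L^q(\R^m)}\le C_\eps T^{1/2+\eps}\|f\|_{L^q(\R^m;\mathcal H)}.
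\end{equation}
This holds also for $m=1$ and $q=\infty$, since the kernels of $e^{itD}\psi(D)$ are then bounded in $L^1$.

We also need two estimates for quasimodes of elliptic operators. Let $\ell\ge1$, and let $\mathcal B\subset\R^k$ be a ball of radius $\sim\ell$. Let $g$ be a metric on $2\mathcal B$, comparable to the Euclidean one, with $|\partial^\gamma g|\lesssim\ell^{-|\gamma|}$. For $v$ supported in $\mathcal B$ put
\[
[v]_g=\|v\|_2+\ell\|(\Delta_g+1)v\|_2 .
\]
Part (i) below is Sogge's theorem. Part (ii) is the variable coefficient form of an inequality of Carbery, Iliopoulou and Wang \cite{CIW}, and we use their argument.

\begin{lemma}\label{ell}
{\rm(i)} For $2\le p\le p_k$ we have $\|v\|_p\lesssim\ell^{-(k+1)\theta/2}[v]_g$.

{\rm(ii)} Let $k\ge2$ and $\kappa=(k+1)/2$. Let $w\ge0$ be supported in $\mathcal B$. Suppose that $\int_Tw^\kappa\le(A\ell)^\kappa$ whenever $T$ is the $\ell^{1/2}$-neighbourhood of a geodesic segment in $2\mathcal B$ of length at most $\ell$. Then
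\[
\int w|v|^2\le C_\eps\ell^\eps A\,[v]_g^2 .
\]
\end{lemma}

\begin{proof}
Extend $g$ from $\frac32\mathcal B$ to a torus of side $\sim\ell$. For $|j|\le\ell/2$, let $v_j$ be the spectral projection of $v$ for $\sqrt{-\Delta_g}$ onto $1+[j,j+1)/\ell$, and let $v_\infty=v-\sum v_j$. Then $\sum\|v_j\|_2\lesssim[v]_g$ by the Cauchy--Schwarz inequality, and
\[
\|v_\infty\|_{p_k}\lesssim\|v_\infty\|_{H^2}\lesssim\ell^{-1}[v]_g.
\]
So (i) follows from the spectral cluster bounds \cite[Theorem 5.1.1]{So}, which are elementary for $k=1$.

For (ii), note that $\kappa=(p_k/2)'$. Covering $\mathcal B$ by $O(\ell^{(k-1)/2})$ tubes gives $\|w\|_\kappa\lesssim\ell^{k/\kappa}A\le\ell^2A$. By H\"older's inequality this disposes of $v_\infty$, and of all errors that decay rapidly in $\ell$.

To $v_j$ we apply the parametrix \cite[Lemma 5.1.3]{So}, whose phase is the distance function, and we freeze one input variable. It then suffices to prove
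\[
\int w|\mathcal Ef|^2\lesssim\ell^\eps A\|f\|_2^2,\qquad \mathcal Ef(z)=\ell^{-1/2}\int_{\R^{k-1}}e^{i\ell\phi(z/\ell,\xi)}b(z/\ell,\xi)f(\xi)\,d\xi .
\]
Here $b$ is smooth with small support and $\partial_z\partial_\xi\phi$ has rank $k-1$. The hypersurfaces $\xi\mapsto\nabla_z\phi$ have definite second fundamental form, and the level curves of $z\mapsto\nabla_\xi\phi$ are geodesics.

Decompose $f=\sum f_T$ into wave packets \cite[Section 5]{GHI}. Then $\sum\|f_T\|_2^2\lesssim\|f\|_2^2$ and $|\mathcal Ef_T|\lesssim\ell^{-\kappa/2}\|f_T\|_2$. Moreover $\mathcal Ef_T$ is negligible outside a geodesic tube $T$ of radius $\ell^{1/2+\eps'}$, where $\eps'\ll\eps$. After a dyadic decomposition and a normalization, it is enough to treat a family $\mathbb W$ of packets with $\|f_T\|_2\sim1$, on a union $Y$ of $\ell^{1/2}$-cubes each of which meets $\sim M$ of the tubes.

In this situation the refined decoupling theorem (\cite{GIOW}, and \cite{ILX} for variable coefficients) gives
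\[
\Big\|\sum_{T\in\mathbb W}\mathcal Ef_T\Big\|_{L^{p_k}(Y)}^2\lesssim\ell^{\eps-1}M^{1/\kappa}(\#\mathbb W)^{1-1/\kappa}.
\]
On the other hand,
\[
M\int_Yw^\kappa\lesssim\sum_{T\in\mathbb W}\int_{CT}w^\kappa\lesssim\ell^\eps(A\ell)^\kappa\,\#\mathbb W .
\]
H\"older's inequality gives the bound $\ell^{2\eps}A\,\#\mathbb W$, as required.
\end{proof}

\section{Weighted restriction estimates}\label{sec3}

In this section $V$ is $R$-normalized and $I=[\frac1{100},100]$. We write $A\lessapprox B$ if $A\le C_\eps R^\eps B$ for every $\eps>0$. The Fourier transform in $y$, written $u\mapsto\hat u(x,\eta)$, turns $L$ into $H_{|\eta|^2}$, where
\[
H_\tau=-\Delta_x+\tau V .
\]
Let $S=-\Delta_y$. We shall localize $S$ to dyadic scales $\mu=2^j/R$, $j\ge0$. Since $\tau V\gtrsim\tau R^{-a}\min\{|x|,1\}^a$, the operator $H_\tau$ has no spectrum in $I$ when $\tau/R^a$ is large. So only $\mu\lesssim R^a$ will occur. For such $\mu$ set
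\[
K=\max\{1,R\mu^{-1/a}\},\qquad X=\min\{K,R\},\qquad\ell_0=K^{a/(a+1)}.
\]
Then $\mu V\sim(\omega/K)^a$ and $1\le\ell_0\le X\le\ell_0^3$.

Let $\ell$ run over the numbers $2^j\ell_0\le2R$, $j\ge0$. Put $\Omega_{\ell_0}=B_{\ell_0}$, and $\Omega_\ell=B_\ell\setminus B_{\ell/2}$ for $\ell>\ell_0$. These sets cover $B_R$. Finally put
\[
\rho=\min\{1,\ell/X\},\qquad\alpha=\min\{1,(\ell/K)^{a/2}\}.
\]
Directly from the definitions,
\begin{equation}\label{alpha}
\alpha\sim\rho^{a/2}\min\{\mu,1\}^{1/2},\qquad\alpha^2\ell\ge1,\qquad\alpha^2\ell=1\ \text{ if }\ell=\ell_0 .
\end{equation}

\begin{proposition}\label{avg}
If $w\in L^2(\R^{d_1})$ is supported in $\Omega_\ell$ and $G$ is supported in $I$, then
\[
\int_{1/2}^2\|G(H_{\mu\sigma^2})w\|_2^2\,d\sigma\lesssim\alpha^{-2}\|G\|_2^2\|w\|_2^2 .
\]
\end{proposition}

\begin{proof}
We first recall the spectral averaging argument. Let $W=\mu V$ and $f\in L^2(\R^{d_1})$. For $\im z>0$ and $\im\tau\le0$ set
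\[
u=(-\Delta+\tau W-z)^{-1}W^{1/2}f,\qquad\Phi(\tau)=\langle W^{1/2}u,f\rangle .
\]
Then $\im\Phi=|\im\tau|\,\|W^{1/2}u\|_2^2+\im z\,\|u\|_2^2$, which gives $0\le\im\Phi\le\|f\|_2^2/|\im\tau|$. A non-negative harmonic function dominates the Poisson integral of its boundary values. Letting $\tau\to-i\infty$, we obtain $\int_\R\im\Phi\,d\tau\le\pi\|f\|_2^2$. As a function of $z$, the left side is $\pi$ times the Poisson integral of the spectral measure of $W^{1/2}f$, integrated in $\tau$. That measure therefore has density at most $\|f\|_2^2$. Hence, for every interval $J$,
\begin{equation}\label{KS}
\int_{1/2}^2\|\one_J(H_{\mu\sigma^2})W^{1/2}f\|_2^2\,d\sigma\lesssim|J|\,\|f\|_2^2 .
\end{equation}

It suffices to prove the proposition for $G=\one_J$ with $J\subset I$ and $|J|\le1/\ell$. If $\ell>\ell_0$, then $W\gtrsim\alpha^2$ on $\Omega_\ell$, and \eqref{KS} gives the claim.

Let $\ell=\ell_0$, take $\lambda\in J$ and put $v=(-\Delta-\lambda-i0)^{-1}w$. The limiting absorption bound for the free Laplacian \cite{AH} gives $\|v\|_{H^1(B_{2\ell})}\lesssim\ell\|w\|_2$. Let $\chi$ be a bump function on $B_{2\ell}$ which equals $1$ on $B_\ell$. Then
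\[
w=(H_{\mu\sigma^2}-\lambda)(\chi v)-\sigma^2W\chi v+[\Delta,\chi]v .
\]
We have $W\lesssim1/\ell$ on $B_{2\ell}$, and $W\sim1/\ell$ on the support of $\nabla\chi$. So $W\chi v$ and $[\Delta,\chi]v$ both have the form $W^{1/2}f$ with $\|f\|_2^2\lesssim\ell\|w\|_2^2$. By \eqref{KS} the integral to be estimated is
\[
\lesssim(|J|^2\ell^2+|J|\ell)\|w\|_2^2\lesssim\alpha^{-2}|J|\,\|w\|_2^2 .\qedhere
\]
\end{proof}

The next lemma bounds the mass of a quasimode near the degeneracy.

\begin{lemma}\label{mass}
Let $0\le\tau\le2\mu$, $\lambda\in I$ and $\|(H_\tau-\lambda)w\|_2\le R^{-1}\|w\|_2$. Then
\[
\|w\|_{H^1(B_{4\ell})}^2\lesssim\rho\|w\|_2^2 .
\]
\end{lemma}

\begin{proof}
Let $\|w\|_2=1$. Since $\|\nabla w\|_2\lesssim1$, we may assume $\ell\le cX$ with $c$ small. Take $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$, and set $v=\chi(x/X)w$. Then $\|(H_\tau-\lambda)v\|_2\lesssim1/X$, and $\tau|\nabla V|\lesssim1/X$ on the support of $v$. With $b=\tanh(x_j/\ell)$, integration by parts gives
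\[
\re\big\langle(H_\tau-\lambda)v,\ b\,\partial_jv+\tfrac12b'v\big\rangle=\int b'|\partial_jv|^2-\frac14\int b'''|v|^2-\frac\tau2\int b\,\partial_jV\,|v|^2 .
\]
Summing over $j$ and using $\ell^3\ge X$, we find $\int_{B_{8\ell}}|\nabla v|^2\lesssim\ell/X$.

On $B_{8\ell}$ we have $\tau V\le\lambda/2$. Pairing $(H_\tau-\lambda)v$ with $\chi(x/8\ell)^2v$ therefore yields
\[
\int_{B_{4\ell}}|v|^2\lesssim\int_{B_{8\ell}}|\nabla v|^2+\ell^{-2}+X^{-1}\lesssim\ell/X .\qedhere
\]
\end{proof}

We can now prove the restriction type estimates for $L$.

\begin{theorem}\label{cluster}
Let $\lambda\in I$, and let $u$ lie in the range of $\one_{[\lambda,\lambda+1/R]}(L)\one_{[0,2\mu]}(S)$. Then
\begin{align}
\|\one_{\Omega_\ell}u\|_2&\lesssim\rho^{1/2}\|u\|_2,\label{c1}\\
\|\one_{\Omega_\ell}u\|_{L^2_yL^{p_d}_x}&\lessapprox\rho^{1/2}(\alpha\ell^{-d_1/2})^{1/(d+1)}\|u\|_2,\label{c2}\\
\|\one_{\Omega_\ell}u\|_p&\lesssim\mu^{d_2\theta/2}X^{-1/2}\|u\|_2,\qquad p_{d_1}\le p\le\infty.\label{c3}
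\end{align}
\end{theorem}

\begin{proof}
Lemma \ref{mass} applies to $\hat u(\cdot,\eta)$ for almost every $\eta$. This gives \eqref{c1}.

If $\ell=\ell_0$, let $\chi$ be a bump function on $B_{4\ell}$ equal to $1$ on $B_{2\ell}$. Otherwise let $\chi$ be one of $O(1)$ bump functions on balls of radius $\ell/20$ centred in $\Omega_\ell$, whose sum is $1$ on a $c\ell$-neighbourhood of $\Omega_\ell$. Put $v=\chi u$. By Lemma \ref{mass}, and since $\ell/R\lesssim\rho$,
\begin{equation}\label{qm}
\|\hat v(\cdot,\eta)\|_{H^1}+\ell\|(H_{|\eta|^2}-\lambda)\hat v(\cdot,\eta)\|_2\lesssim\rho^{1/2}\|\hat u(\cdot,\eta)\|_2 .
\end{equation}

\emph{Step 1: estimates in $x$ alone.} If $\ell=\ell_0$, then $|\eta|^2V\lesssim1/\ell$ on the support of $\chi$, and we take $g=\lambda\,dx^2$. If $\ell>\ell_0$ and $\alpha$ is smaller than a suitable constant $c_0$, we take $g=(\lambda-|\eta|^2V)dx^2$. In both cases \eqref{qm} gives
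\[
[\hat v(\cdot,\eta)]_g\lesssim\rho^{1/2}\|\hat u(\cdot,\eta)\|_2 .
\]
Since $\rho/\ell\le1/X$, Lemma \ref{ell}(i) shows that
\[
\|\hat u(\cdot,\eta)\|_{L^p(\Omega_\ell)}\lesssim X^{-1/2}\|\hat u(\cdot,\eta)\|_2
\]
for $p=p_{d_1}$, even on a $c\ell$-neighbourhood of $\Omega_\ell$. The same bound holds for $Lu,L^2u,\dots$, and $|\eta|^2V$ is bounded on this neighbourhood. Interior elliptic estimates on balls of radius $\sim1$ therefore extend it to all $p\ge p_{d_1}$. Bernstein's inequality in $y$ and Minkowski's inequality now give \eqref{c3} in these two cases.

When $\ell=\ell_0$ the metric does not depend on $\eta$, so $\int[v(\cdot,y)]_g^2\,dy\lesssim\rho\|u\|_2^2$. Apply Lemma \ref{ell}(i) for each $y$, with $k=d_1$ and $p=p_d$. This gives \eqref{c2} for $\ell=\ell_0$, because then $\alpha\ell^{-d_1/2}=\ell^{-(d_1+1)/2}$.

\emph{Step 2: estimates in all variables.} Let $\ell>\ell_0$. Substitute $y=(\ell/R)^{a/2}z$, and take all norms in the variables $(x,z)$. Then $L=-\Delta_x-\tilde V\Delta_z$, where $\tilde V\sim1$ and $|\partial^\gamma\tilde V|\lesssim\ell^{-|\gamma|}$ for $|x|\sim\ell$. Let
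\[
g=\lambda(dx^2+\tilde V^{-1}dz^2).
\]
Then $L+\lambda\Delta_g$ is a vector field in $x$ with coefficients $O(1/\ell)$. Also
\[
\|\nabla_zv\|_2\lesssim\alpha\rho^{1/2}\|u\|_2 .
\]
For $\alpha<1$ this follows from the frequency support. For $\alpha=1$ we have $\rho=1$, and it follows from $\langle Lu,u\rangle\lesssim\|u\|_2^2$.

Choose bump functions $\varphi_\nu(z)$ on cubes of side $c\alpha\ell$ with $\sum\varphi_\nu^2=1$, and set $v_\nu=\varphi_\nu v$. By \eqref{qm}, the last display and $\alpha^2\ell\ge1$,
\begin{equation}\label{sum}
\sum_\nu[v_\nu]_g^2\lesssim\rho\|u\|_2^2 .
\end{equation}
Lemma \ref{ell}(i) with $k=d$ gives $\|v\|_{p_d}\lesssim X^{-1/2}\|u\|_2$. As in Step 1, this bound extends on $\Omega_\ell$ to all $p\ge p_d$. Returning to $y$ costs the factor $(R/\ell)^{ad_2\theta/2}$, which is $\lesssim\mu^{d_2\theta/2}$ if $\alpha\ge c_0$. This completes the proof of \eqref{c3}.

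It remains to prove \eqref{c2} for $\ell>\ell_0$. Let $\kappa=(d+1)/2$. By duality,
\[
\|v_\nu\|_{L^2_zL^{p_d}_x}^2=\int w|v_\nu|^2
\]
for some $w\ge0$, supported in the support of $v_\nu$, with $\int w(x,z)^\kappa dx\le1$ for every $z$. Along a geodesic of $g$ the vector $\tilde V^{-1}\dot z$ is constant, so $z$ moves on a straight line. For a tube $T$ as in Lemma \ref{ell}(ii), the projection of $T\cap\operatorname{supp}w$ to $\R^{d_2}$ thus has measure $\lesssim\alpha\ell\cdot\ell^{(d_2-1)/2}$. Hence
\[
\ell^{-\kappa}\int_Tw^\kappa\lesssim\alpha\ell^{-d_1/2}.
\]
Lemma \ref{ell}(ii) and \eqref{sum} give \eqref{c2}.
\end{proof}

\section{Spectral multipliers for compactly supported functions}

We keep the notation of Section \ref{sec3}. For smooth $G$ supported in $I$ set
\[
\cN=\cN(G)=R^{1/2}\sum_{j\le N}R^{-j}\|G^{(j)}\|_2 .
\]
Here $N$ is large, and may depend on the $\eps$ implicit in $\lessapprox$.

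Write $1=\sum_\mu\beta_\mu^2$ on $[0,\infty)$, where $\beta_\mu$ is a bump function on $[\mu/2,2\mu]$ for $\mu>1/R$, and on $[-2\mu,2\mu]$ for $\mu=1/R$. Put
\[
\cM=\one_{\Omega_\ell}G(L)\beta_\mu(S),\qquad\Lambda=R\min\{\mu,1\}\ge1 .
\]
We view $\cM$ as a convolution in $y$ with an operator-valued kernel $\mathcal K(y)$.

\begin{lemma}\label{sym}
Let $2\le p\le\infty$ and $j<N$. For $\tau\ge0$ in the support of $\beta_\mu$,
\begin{align}
\|(\mu\partial_\tau)^jG(H_\tau)\|_{2\to p}&\lesssim\Lambda^j\cN,\label{s1}\\
\|\mathcal K(y)\|_{2\to p}&\lesssim\mu^{d_2/2}(1+\sqrt\mu|y|/\Lambda)^{-j}\cN.\label{s2}
\end{align}
Moreover,
\begin{equation}\label{s3}
\|e^{-L}\beta_\mu(S)\one_{B_R}f\|_{L^p_yL^2_x}\lesssim X^{d_1\theta}\|f\|_p .
\end{equation}
\end{lemma}

\begin{proof}
Let $Z_\tau=(1+H_\tau)^{-1}$. As forms, $V\lesssim(1+\tau)^{-1}(1+H_\tau)$, so $\|\partial_\tau^jZ_\tau\|\lesssim(1+\tau)^{-j}$. By Duhamel's formula,
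\[
\|\partial_\tau^je^{itZ_\tau}\|\lesssim(1+|t|)^j(1+\tau)^{-j}.
\]
Write $G(H_\tau)=G_0(Z_\tau)$. The Cauchy--Schwarz inequality gives $\int|\widehat{G_0}(t)|(1+|t|)^jdt\lesssim R^j\cN$. Fourier inversion proves \eqref{s1} for $p=2$.

For the values of $\tau$ considered, the Feynman--Kac formula gives
\begin{equation}\label{FK}
|(\mu\partial_\tau)^je^{-H_\tau}w|\lesssim e^{-H_{\mu/4}}|w|\le e^{\Delta}|w| .
\end{equation}
Factoring $e^{-H_\tau}$ out of $G(H_\tau)$, we obtain \eqref{s1} for all $p$. Integration by parts in $\eta$ gives \eqref{s2}.

A Brownian path from $x$ leaves $B(x,|x|/2)$ within unit time with probability $O(e^{-c|x|^2})$. Hence
\[
(e^{-H_{\mu/4}}\one_{B_R})(x)\lesssim e^{-c|x|^2}+\one_{B_{2R}}(x)e^{-c(|x|/K)^a}.
\]
The right side has $L^2$ norm $O(X^{d_1/2})$. By \eqref{FK} and interpolation between $p=2$ and $p=\infty$,
\[
\|(\mu\partial_\tau)^je^{-H_\tau}\one_{B_R}\|_{p\to2}\lesssim X^{d_1\theta}.
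\]
So the kernel in $y$ of the operator in \eqref{s3} is integrable in the $L^p_x\to L^2_x$ norm, with integral $O(X^{d_1\theta})$.
\end{proof}

The next lemma is an operator-valued version of the passage from square functions to radial multipliers in \cite{CGT}.

\begin{lemma}\label{mixed}
Let $q=2d_2/(d_2-1)$, with $q=\infty$ if $d_2=1$. Then
\[
\|\cM f\|_{L^q_yL^2_x}\lessapprox\rho^{-a/2}\cN\|f\|_{L^q_yL^2_x}.
\]
\end{lemma}

\begin{proof}
If $\mu=1/R$, then $\Lambda=1$ and \eqref{s2} suffices. Otherwise put
\[
D=\sqrt{S/\mu},\qquad M(\sigma)=\one_{\Omega_\ell}G(H_{\mu\sigma^2})\beta_\mu(\mu\sigma^2)\one_{\sigma>0}.
\]
Take $\psi\in C_c^\infty(0,\infty)$ equal to $1$ on $[\frac12,2]$. With $v(t)=e^{itD}\psi(D)f$ we have
\[
\cM f=\frac1{2\pi}\int\widehat M(t)v(t)\,dt .
\]
By \eqref{s1}, $\|\widehat M(t)\|\lesssim\cN(\Lambda/|t|)^j$. The kernel of $e^{itD}\psi(D)$ has $L^1$ norm $O((1+|t|)^{d_2})$. So if $N$ is large, the range $|t|>T:=R^\eps\Lambda$ contributes an operator of norm $O(\cN)$.

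The remaining part equals $\int M(\sigma)g_\sigma\,d\sigma$, where
\[
g_\sigma=\frac1{2\pi}\int_{-T}^Te^{-it\sigma}v(t)\,dt .
\]
Fix $y$. The dual form of Proposition \ref{avg} and Plancherel's theorem in $\sigma$ give
\[
\Big\|\int M(\sigma)g_\sigma(\cdot,y)\,d\sigma\Big\|_{L^2_x}\lesssim\alpha^{-1}\|G\|_2\Big(\int_{-T}^T\|v(t)(\cdot,y)\|_{L^2_x}^2\,dt\Big)^{1/2}.
\]
Now take the $L^q_y$ norm and apply \eqref{sq}. This proves the lemma, because $\alpha^{-1}\Lambda^{1/2}\sim\rho^{-a/2}R^{1/2}$ by \eqref{alpha}.
\end{proof}

\begin{proposition}\label{local}
If $V$ is $R$-normalized and $2\le p\le\infty$, then
\[
\|\one_{B_R}G(L)\one_{B_R}\|_{p\to p}\lessapprox R^{\delta_a(p)}\cN .
\]
\end{proposition}

\begin{proof}
For $p=2$ this is the inequality $\|G\|_\infty\lesssim\cN$. By interpolation it remains to consider $\theta=\theta_2$ and $\theta\ge\theta_1$. Write
\[
G(L)\one_{B_R}=\sum_\mu\big[e^LG(L)\beta_\mu(S)\big]\big[e^{-L}\beta_\mu(S)\one_{B_R}\big].
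\]
There are $O(\log^2R)$ pairs $(\mu,\ell)$, and $\cN(e^\lambda G)\lesssim\cN(G)$. By \eqref{s3} it suffices to show that
\begin{equation}\label{goal}
X^{d_1\theta}\|\cM\|_{L^p_yL^2_x\to L^p}\lessapprox R^{\delta_a(p)}\cN .
\end{equation}

Split $I$ into intervals $J$ of length $1/R$. Since $\sum_J\sup_J|G|^2\lesssim\cN^2$, we have
\[
\sum_J\|(\one_JG)(L)f\|_2\lesssim\cN\|f\|_2 .
\]
Therefore \eqref{c1}--\eqref{c3} hold with $\cM f$ in place of $\one_{\Omega_\ell}u$ and $\cN\|f\|_2$ in place of $\|u\|_2$.

\emph{The case $\theta\ge\theta_1$.} Divide $\R^{d_2}$ into cubes of side $R^{1+\eps}\mu^{-1/2}$. By \eqref{s2}, the interaction between non-adjacent cubes is $O(R^{-d}\cN)$ if $N$ is large. On each cube we use \eqref{c3} and H\"older's inequality in $y$. The left side of \eqref{goal} is then
\[
\lessapprox R^{d_2\theta}X^{d_1\theta-1/2}\cN\le R^{d\theta-1/2}\cN,
\]
because $d_1\theta\ge\frac12$ and $X\le R$.

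\emph{The case $\theta=\theta_2$.} We interpolate \cite{BP} between \eqref{c1}, \eqref{c2} and Lemma \ref{mixed}, with respective weights
\[
1-(d_1+3d_2+1)\theta,\qquad(d+1)\theta,\qquad2d_2\theta .
\]
The first weight is non-negative because $a(2d_2-1)\ge d_2+1$. The interpolated domain is $L^p_yL^2_x$, and the interpolated range is $L^p_yL^p_x$. Using $\alpha\lesssim\rho^{a/2}$ and $\ell\ge\rho X$, we get
\begin{align*}
\|\cM\|_{L^p_yL^2_x\to L^p}&\lessapprox\rho^{\frac12-d_2\theta}(\alpha\ell^{-d_1/2})^\theta\rho^{-ad_2\theta}\cN\\
&\lesssim X^{-d_1\theta/2}\rho^{\frac12[1-(d_1+2(a+1)d_2-a)\theta]}\cN .
\end{align*}
The exponent of $\rho$ vanishes by the definition of $\theta_2$. So the left side of \eqref{goal} is $\lessapprox R^{d_1\theta/2}\cN$.
\end{proof}

We now return to the class $\mathcal V_a$.

\begin{theorem}\label{compact}
Let $V\in\mathcal V_a$, $1\le p\le\infty$ and $s>\delta_a(p)+\frac12$. If $F$ is supported in $[\frac14,4]$, then
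\[
\sup_{t>0}\|F(t\sqrt L)\|_{p\to p}\lesssim\|F\|_{W_2^s}.
\]
\end{theorem}

\begin{proof}
By duality we may take $p\ge2$. The dilation $(x,y)\mapsto(tx,t^{1+a/2}y)$ conjugates $t^2L$ to the operator with coefficient $t^{-a}V(t\cdot)$. This coefficient lies in $\mathcal V_a$ with the same constants, so we may take $t=1$.

Extend $F$ evenly and take its Littlewood--Paley decomposition $F=\sum_{j\ge0}F_j$. Thus $F_j$ is even, $\widehat{F_j}$ is supported in $[-2^j,2^j]$, and
\[
\|F_j^{(i)}\|_2\lesssim2^{j(i-s)}\|F\|_{W_2^s}.
\]
The wave equation for $H_\tau$ propagates with speed one. So for a ball $B=B(x_0,2^j)\subset\R^{d_1}$, the operator $F_j(\sqrt L)\one_B$ equals $\one_{2B}F_j(\sqrt L)\one_B$ and depends only on the restriction of $V$ to $2B$. In particular,
\[
\|F_j(\sqrt L)\|_{p\to p}\lesssim\sup_B\|F_j(\sqrt L)\one_B\|_{p\to p}.
\]

We may translate in $x$. We may also multiply $V$ by a positive constant, since this amounts to a dilation in $y$. Let $R=6\cdot2^j$.

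If $|x_0|\le4\cdot2^j$, then $R^{-a}V$ agrees on $2B$ with an $R$-normalized function. If $|x_0|>4\cdot2^j$, then on $3B$ the function $V/V(x_0)$ is $\sim1$, with derivatives $O(R^{-|\gamma|})$. After $x_0$ is translated to a point of modulus $4\cdot2^j$, this function too agrees on $2B$ with an $R$-normalized one. So we may assume that $V$ is $R$-normalized and $2B\subset B_R$.

Let $\psi$ be smooth and even, equal to $1$ for $\frac18\le|\lambda|\le8$ and supported in $\frac1{10}\le|\lambda|\le10$. The Schwartz seminorms of $(1-\psi)F_j$ are $O(2^{-j}\|F\|_2)$, so \eqref{crude} handles this part. To $G(\lambda)=(\psi F_j)(\sqrt\lambda)$ we apply Proposition \ref{local}. Altogether,
\[
\|F_j(\sqrt L)\|_{p\to p}\lesssim\big(2^{-j}+2^{j(\delta_a(p)+1/2-s+\eps)}\big)\|F\|_{W_2^s}.
\]
This is summable in $j$ when $\eps$ is small.
\end{proof}

\section{Proofs of Theorems \ref{thmM} and \ref{thmBR}}

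We use \cite[Theorem 3.3]{SYY} in the form given in \cite[Theorem 5.1]{CO}. Let $L$ be a non-negative self-adjoint operator with Gaussian heat kernel bounds on a doubling space. Suppose that the conclusion of Theorem \ref{compact} holds for some exponent $r\in(1,2)$ and some $s>\frac12$. Then the conclusion of Theorem \ref{thmM} holds, with the same $s$, for all $p\in(r,r')$.

\begin{proof}[Proof of Theorem \ref{thmM}]
Since $\delta_a$ is continuous, we can choose $1<r<\min\{p,p'\}$ with $s>\delta_a(r)+\frac12$. Apply Theorem \ref{compact} with exponent $r$, and then the result just stated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBR}]
For $\lambda\ge0$ write $(1-\lambda^2)_+^\delta=F_0(\lambda)+F_1(\lambda)$, where $F_0$ is an even Schwartz function and $F_1$ is supported in $[\frac12,1]$. The operators $F_0(\sqrt{tL})$ are uniformly bounded, by \eqref{crude} and dilation. Since $F_1\in W_2^s$ for all $s<\delta+\frac12$, Theorem \ref{compact} applies to $F_1$.
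\end{proof}

\section{Proof of Theorem \ref{thmO}}

By duality we may take $p\le2$. Assume that \eqref{BR} holds for some $\delta\ge0$. The operator $L$ is elliptic where $x\ne0$. So transplantation \cite{KST}, as in \cite{MS,CO}, gives $\delta\ge d\theta-\frac12$. We have to obtain the other two entries of \eqref{index}.

Fix $0\le b\in C_c^\infty(0,1)$ with $\int b=1$. For small $h>0$ and $2\le T\lesssim\log(1/h)$ put
\[
F(\lambda)=\int e^{-i(T-t)(\lambda-1)/h}\,b(t)\,dt .
\]
Its Weyl derivative of order $\delta+1$ satisfies
\[
|F^{(\delta+1)}(\lambda)|\lesssim T^Ch^{-\delta-1}(1+|\lambda-1|/h)^{-\delta-2}.
\]
The subordination formula
\[
F(L)=c_\delta\int_0^\infty F^{(\delta+1)}(\lambda)\,\lambda^\delta(1-L/\lambda)_+^\delta\,d\lambda,
\]
applied to $h^2L$, therefore gives
\begin{equation}\label{test}
\|F(h^2L)\|_{p\to p}\lesssim T^Ch^{-\delta}.
\end{equation}
At $y$-frequency $\eta/h$, the operator $h^2L$ acts as $P_\sigma=-h^2\Delta_x+\sigma^2V$, where $\sigma=|\eta|$.

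\subsection*{The coefficient}
Write $x=(x_1,x')$. We choose $V$, equal to $|x|^a$ outside a compact subset of $\R^{d_1}\setminus\{0\}$, with the following properties. Property (b) is needed only if $d_1\ge2$.
\begin{enumerate}
\item[(a)] $V=1-|x-x_*|^2$ near $x_*=(-1,0)$.
\item[(b)] In a thin cone $0<x_1\le2$, $|x'|\le cx_1$,
\[
V=v(x_1)-w(x_1)|x'|^2+O(x_1^{a-4}|x'|^4).
\]
Here $v<1$ on $(0,2)$. On $[1,2]$ the remainder vanishes, $w=1$ and $v=1-\frac12(2-x_1)^4$. For a small $c_1>0$ we have $|w|\le a$ on $(0,c_1]$ and $w\ge0$ on $[c_1,2]$.
\end{enumerate}
To obtain (b), use a cutoff in $x_1\in(c_1/2,c_1)$ to pass from $|x|^a$ to $x_1^a$, and continue with a function that is exactly quadratic in $x'$. A partition of unity then gives a smooth positive $V$ on $\R^{d_1}\setminus\{0\}$.

\subsection*{The third entry}
This comes from the unstable equilibrium $x_*$; compare \cite{CP}. Move $x_*$ to the origin. Let $0\le\chi\in C_c^\infty(B_1)$ be non-zero, let $M$ be a large constant, and set
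\[
U(t,x)=e^{i|x|^2/2h}\,r^{-d_1/2}\chi(x/r),\qquad r=r(t)=Mh^{1/2}e^{2t}.
\]
Define $T$ by $r(T)=c_2$, where (a) holds on $B_{c_2}$. For $t\le T$ a direct computation gives
\[
\big(\partial_t+\tfrac ih(P_1-1)\big)U=-ih\,e^{i|x|^2/2h}\,r^{-d_1/2-2}(\Delta\chi)(x/r).
\]
The $L^2$ norm of the right side has integral $O(M^{-2})$ over $[0,T]$. By Duhamel's formula,
\[
F(P_1)U(0)=\int b(t)U(T-t)\,dt+O_{L^2}(M^{-2}).
\]
Let $g=e^{i|x|^2/2h}\one_{B_{c_2}}$. For $M$ large we obtain $|\langle F(P_1)U(0),g\rangle|\gtrsim1$. Also $\|g\|_{p'}\lesssim1$ and $\|U(0)\|_p\lesssim h^{d_1\theta/2}$.

Multiply both $U(0)$ and $g$ by $e^{iy_1/h}\varphi(y/n)$, where $\varphi$ is a Gaussian, and let $n\to\infty$. Since $F(P_\sigma)$ is strongly continuous in $\sigma$, this shows that $\|F(h^2L)\|_{p\to p}\gtrsim h^{-d_1\theta/2}$. By \eqref{test}, $\delta\ge d_1\theta/2$.

\subsection*{The second entry}
We construct a Gaussian beam (see \cite{Ra}) which starts near $x=0$ and is spread out by the ridge in (b). Suppose first that $d_1\ge2$. Fix a small $\eps>0$, let $|\sigma-1|\le h^\eps$, and define $\rho$, $\vartheta$ and $T$ by
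\[
\rho=h^{1/(a+1)},\qquad\vartheta=(h/\rho)^{1/2},\qquad\vartheta e^{2T}=h^\eps .
\]
Put
\[
k=(1-\sigma^2v)^{1/2},\qquad\tau(x_1)=\int_0^{x_1}\frac{ds}{2k(s)} .
\]
We work only where $\tau\le T$. There $2-x_1\gtrsim1/T$ and $k\gtrsim T^{-2}$. On functions of $x_1$, a prime denotes $d/dx_1$ and a dot denotes $d/d\tau$. Let $J$ solve
\[
\ddot J=4\sigma^2wJ,\qquad J(0)=-i\rho,\quad\dot J(0)=1,
\]
and set $\Gamma=\dot J/(2J)$.

Because $c_1$ is small, $\re\dot J\ge\frac12$ throughout. Hence $|J|\sim x_1$ for $\rho\le x_1\le1$, and $|J|\sim e^{2\tau}$ for $x_1\ge1$. Conservation of the Wronskian gives $\im\Gamma=\rho/(2|J|^2)$. Also
\[
4kJ^2\Gamma'=4\sigma^2wJ^2-\dot J^2 .
\]
The right side is bounded for $x_1\le1$ and is constant for $x_1\ge1$. Therefore, for $x_1\ge\rho$,
\begin{equation}\label{Gam}
|J^2\Gamma'|+x_1|J^2\Gamma''|\lesssim T^C .
\end{equation}

Define
\[
\phi=\int_0^{x_1}k+\tfrac12\Gamma|x'|^2,\qquad A=k^{-1/2}(\vartheta J)^{-(d_1-1)/2}.
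\]
These satisfy the eikonal and transport equations
\begin{equation}\label{eik}
k\Gamma'+\Gamma^2=\sigma^2w,\qquad2kA'+k'A+(d_1-1)\Gamma A=0 .
\end{equation}
Moreover $|e^{i\phi/h}|=\exp(-|x'|^2/(4\vartheta^2|J|^2))$. Since $\vartheta|J|\lesssim h^\eps x_1$, this factor is negligible outside the cone in (b).

Let $\zeta$ be smooth, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. For $0\le t\le T$ set
\begin{gather*}
B=A\,\zeta(x_1/\rho)\,b(t-\tau),\qquad U_\sigma=e^{i\phi/h}B,\\
f_\sigma=2k\rho^{-1}\zeta'(x_1/\rho)A\,e^{i\phi/h}.
\end{gather*}
Then $U_\sigma(0)=0$, $\|U_\sigma(T)\|_2\sim1$ and $\|f_\sigma\|_2\sim\rho^{-1/2}$. By \eqref{eik},
\[
\big(\partial_t+\tfrac ih(P_\sigma-1)\big)U_\sigma=b(t-\tau)f_\sigma+e^{i\phi/h}E,
\]
where, in the cone,
\[
E=\tfrac ih\big(\tfrac14\Gamma'^2+O(x_1^{a-4}\one_{x_1\le1})\big)|x'|^4B+|x'|^2\big(\Gamma'B'+\tfrac12\Gamma''B\big)-ihB'' .
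\]
From \eqref{Gam} and $|B^{(j)}|\lesssim T^Cx_1^{-j}|A|$ we get
\[
|E|\lesssim T^C\Big(\frac{\vartheta^4}h+\frac{\vartheta^2}{x_1}+\frac h{x_1^2}\Big)\Big(1+\frac{|x'|}{\vartheta|J|}\Big)^4|A| .
\]
Since $x_1\ge\rho$ on the support and $h\le\rho^3$, it follows that $\|e^{i\phi/h}E\|_2\lesssim T^C\rho$. Replacing $b(t-\tau)f_\sigma$ by $b(t)f_\sigma$ costs $O(\rho^{1/2})$ in $L^2$. By Duhamel's formula,
\begin{equation}\label{beam}
\|F(P_\sigma)f_\sigma-U_\sigma(T)\|_2\lesssim T^C\rho^{1/2}=o(1).
\end{equation}

Now we superpose in $\eta$. Let $\varphi$ be a non-zero bump function on the unit ball of $\R^{d_2}$, let $e$ be a unit vector, and put
\[
f(x,y)=h^{-d_2/2}\int e^{iy\cdot\eta/h}\varphi(h^{-\eps}(\eta-e))f_{|\eta|}(x)\,d\eta .
\]
Define $g$ in the same way, with $U_{|\eta|}(T)$ in place of $f_{|\eta|}$. Below, the constant $C$ in exponents does not depend on $\eps$. By Plancherel's theorem and \eqref{beam},
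\begin{equation}\label{pair}
|\langle F(h^2L)f,g\rangle|\sim\|g\|_2^2\sim h^{d_2\eps}.
\end{equation}

We estimate $f$ first. On the support of $f_\sigma$ we have $x_1\sim\rho$, and for $j\ge1$
\[
\partial_\sigma^j\int_0^{x_1}k=O(\rho^{a+1})=O(h),\qquad\partial_\sigma^jJ=O(\rho),\qquad\partial_\sigma^j\Gamma=O(1/\rho).
\]
The Gaussian there has width $\sim\vartheta\rho=(h\rho)^{1/2}$. Hence $\|\partial_\sigma^jf_\sigma\|_p\lesssim\rho^{-1/2}(\rho^{d_1}\vartheta^{d_1-1})^\theta$ for all $j\ge0$. Integration by parts in $\eta$ gives
\begin{equation}\label{fp}
\|f\|_p\lesssim h^{d_2\theta-C\eps}\rho^{-1/2}(\rho^{d_1}\vartheta^{d_1-1})^\theta=h^{\delta_*-C\eps},
\end{equation}
where
\[
\delta_*=\Big(d_2+\frac{d_1-1}2\Big)\theta-\frac{1-(d_1+1)\theta}{2(a+1)} .
\]
This is the second entry of \eqref{index}.

Next we estimate $g$. On the support of $U_\sigma(T)$ we have $x_1\ge1$ and $\vartheta|J|\sim h^\eps$. Each $\sigma$-derivative of $k$, $\tau$, $\Gamma$ and $\log J$ is bounded there by a power of $T$. We may assume $|x'|\le h^{\eps/2}$, since the Gaussian is otherwise negligible.

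The Hessian in $\eta$ of $\int_0^{x_1}(1-|\eta|^2v)^{1/2}$ is at most $-\int_0^{x_1}v\le-c$. The term $\frac12\re\Gamma\,|x'|^2$ changes it by $o(1)$. We apply stationary phase, treating $e^{-\im\phi/h}$ as part of the amplitude, and obtain $\|g\|_\infty\lesssim h^{-C\eps}$. Together with \eqref{pair} this gives $\|g\|_{p'}\lesssim h^{-C\eps}$.

By \eqref{pair} and \eqref{fp},
\[
\|F(h^2L)\|_{p\to p}\gtrsim h^{-\delta_*+C\eps}.
\]
Since $\eps$ is arbitrary, \eqref{test} gives $\delta\ge\delta_*$.

Finally let $d_1=1$, and let $V\in\mathcal V_a$ be arbitrary. After a dilation in $y$ we may assume $V\le\frac14$ on $[0,5]$. Repeat the construction with $v=V$ and $T=2$, omitting $x'$, $J$ and $\Gamma$. Then $k\sim1$, $E=-ihB''$, and the same estimates give $\delta\ge\delta_*$. This proves (ii) and completes the proof of (i). \qed

\end{document}
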